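\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eb}{\varepsilon}
\newcommand{\Dt}{\partial_t}
\newcommand{\Nx}{\nabla_x}
\newcommand{\Dx}{\Delta_x}
\newcommand{\Hull}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title[Strong Uniform Attractors: a Direct Proof]{Strong Uniform Attractors for Non Translation-Compact External Forces: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Zelik's theorems on strong uniform attractors for the 2D Navier--Stokes equations, the cubic damped wave equation and reaction-diffusion systems in $\R^N$ with external forces which are not translation compact. In place of the energy method, we estimate the small-scale part of a single solution. In bounded domains, the critical nonlinearity is handled by choosing the frequency cut-off with the pigeonhole principle. We also prove directly from the definitions that a force is translation compact if and only if it is both space regular and time regular.
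\end{abstract}

\subjclass[2020]{35B40, 35B41, 35B45}
\keywords{non-autonomous equations, uniform attractors, asymptotic compactness, pigeonhole principle}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The uniform attractor of a non-autonomous dissipative equation
\begin{equation}\label{1.eq}
\Dt u=G(u)+g(t),\qquad u\big|_{t=\tau}=u_\tau\in W,
\end{equation}
is a time-independent set which attracts bounded sets of the phase space $W$, uniformly with respect to the initial time. In the theory of Chepyzhov and Vishik \cite{CV}, a translation bounded force $g$ gives such an attractor in the {\it weak} topology of $W$, and a translation compact force gives one in the {\it strong} topology. Translation compactness is more than is needed. Weaker conditions were found in \cite{LWZ,Lu} for the Navier--Stokes equations and in \cite{MCL,SCD} for wave equations.

Zelik \cite{Z} introduced the classes of {\it space regular} and {\it time regular} forces and showed that their intersection is the class of translation compact forces. He then proved that the weak attractor is strong for the damped wave equation with a force of either class, for the Navier--Stokes equations with a weakly normal force, and for reaction-diffusion systems in $\R^N$ with a space regular force.

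His proofs use the energy method of \cite{Ball,MRW}. The approximations of $g$ are first transferred to weakly convergent sequences in its hull. A sequence of solutions is then shown to converge weakly to a complete trajectory. Finally, one passes to the limit in each term of the energy identity and compares the result with the energy identity of that trajectory. The method is also used in the later works \cite{SZ,Zsurvey,Feng}. The other approaches known to us compare different solutions, through a splitting into a decaying and a smoother solution \cite{BV,ACH}, through iterated limits of differences \cite{SCD}, or through smoothing estimates for differences \cite{XKSZ}. The papers \cite{SZ,XKSZ} also treat measure-valued forces and faster growing nonlinearities, which we do not consider.

The aim of this paper is to obtain these results of \cite{Z} by a priori estimates for one solution of the original equation \eqref{1.eq}. Let $Q_\lambda$ be the projector onto the frequencies above $\lambda$. In the energy estimate for $Q_\lambda u$, the nonlinearity produces a flux controlled by $\lambda\|Q_\lambda u\|_{L^2}$. For a prescribed $\lambda$, all we know is that this quantity is at most $\|\Nx u\|_{L^2}$, and this lack of smallness is the usual difficulty of a critical problem. However,
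\begin{equation}\label{1.key}
\int_0^\infty\big(\lambda\|Q_\lambda u\|_{L^2}\big)^2\,\frac{d\lambda}{\lambda}=\frac12\|\Nx u\|_{L^2}^2,
\end{equation}
while $\int^\infty d\lambda/\lambda$ diverges. Hence the flux is small for {\it some} $\lambda$, in a range which does not depend on the solution. Since the high-frequency energy decreases with $\lambda$, one such value is enough. In $\R^N$, a spatial cut-off and finite differences take the place of $Q_\lambda$.

Thus the estimates need no limit trajectory, no auxiliary equation, no higher regularity, and no information about the forces in the hull. We start from the same background as \cite{Z}: well-posedness, the dissipative estimate, weak continuity and the resulting weak attractor. These hold for every translation bounded force, whether or not a strong attractor exists. None of the auxiliary results proved in \cite{Z} is used.

Several ingredients are borrowed. Smallness of the high modes as a test for compactness is Condition (C) of Ma, Wang and Zhong \cite{MWZ}. It was applied to non translation-compact forces in \cite{LWZ,MCL}, which are the works closest to our argument. Selecting a good scale by pigeonholing is a standard device associated with Bourgain, see \cite{Tao}, and flux estimates across a frequency cut-off are familiar from the study of Onsager's conjecture \cite{CCFS}. The tail estimate in $\R^N$ follows Wang \cite{Wang}, and a time regular force is integrated by parts as in \cite{Z}. Our contribution is the use of \eqref{1.key} to close the high-mode estimate, which we have not found in the literature on attractors.

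The paper is arranged as follows. Section \ref{s2} recalls the classes of forces and proves the characterization of translation compactness \cite[Theorem 2.8]{Z}. Section \ref{s3} contains the lemma on the cut-off. In Section \ref{s4}, the existence of a strong attractor is reduced to an estimate for the single force $g$. Section \ref{s5} treats the three equations and covers Theorems 5.1 and 5.3--5.6 of \cite{Z}, together with the extensions indicated in Remarks 5.2 and 5.7 there. The numbering of \cite{Z} is that of the arXiv version.

\section{Classes of external forces}\label{s2}

Let $V$ be a Banach space and $1<p<\infty$. A function $g$ is {\it translation bounded}, $g\in L^p_b(\R,V)$, if
\[
\|g\|_{L^p_b}:=\sup_{t\in\R}\|g\|_{L^p(t,t+1;V)}<\infty .
\]
It is {\it translation compact} if its shifts $T(s)g:=g(\cdot+s)$, $s\in\R$, form a precompact set in $L^p_{loc}(\R,V)$. We say that a function has {\it finite rank} if its values lie in a finite-dimensional subspace of $V$. By $C^\infty_b(\R,V)$ we denote the smooth functions which are bounded together with each of their derivatives.

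\subsection{Space regular and time regular forces}

\begin{definition}[\cite{Z}]
A force $g\in L^p_b(\R,V)$ is {\it space regular} if it is a limit in $L^p_b$ of functions of finite rank. It is {\it time regular} if it is a limit in $L^p_b$ of functions from $C^\infty_b(\R,V)$.
\end{definition}

\begin{theorem}\label{Th.tc}
For $g\in L^p_b(\R,V)$, translation compactness is equivalent to being both space regular and time regular.
\end{theorem}

\begin{proof}
Let $g$ be translation compact. The pieces $g(n+\cdot)|_{(0,1)}$, $n\in\mathbb Z$, form a totally bounded set in $L^p(0,1;V)$. Finite sums $\sum_j\varphi_j(t)e_j$ with $\varphi_j\in C_0^\infty(0,1)$ and $e_j\in V$ are dense in this space, so the pieces have a finite $\eb$-net made of such sums. Replace each piece by a nearest element of the net. The resulting function has finite rank, belongs to $C^\infty_b(\R,V)$ and is within $2\eb$ of $g$ in $L^p_b$. This gives both kinds of regularity at once.

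Conversely, let $b\in C^\infty_b(\R,V)$ and a function $c$ of finite rank both be within $\eb$ of $g$ in $L^p_b$. The averaging operator $(M_\delta c)(t):=\delta^{-1}\int_t^{t+\delta}c(s)\,ds$ does not increase the $L^p_b$-norm. Hence, for small $\delta$,
\[
\|g-M_\delta c\|_{L^p_b}\le\|g-b\|_{L^p_b}+\|b-M_\delta b\|_{L^p_b}+\|M_\delta(b-c)\|_{L^p_b}\le4\eb .
\]
The function $M_\delta c$ has finite rank, is bounded, and is uniformly continuous because its derivative lies in $L^p_b$. By the Arzel\`a--Ascoli theorem, its shifts are precompact in $C([-n,n],V)$ for every $n$. Since $\eb$ is arbitrary, the shifts of $g$ are totally bounded in every $L^p(-n,n;V)$, so $g$ is translation compact.
\end{proof}

\subsection{Weakly regular and weakly normal forces}
Two larger classes allow us to treat the different hypotheses of \cite{Z} together. The first is the $L^p$ version of a class from \cite{XKSZ}, and the second is taken from \cite{Z}.

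\begin{definition}
A force $g\in L^p_b(\R,V)$ is {\it weakly regular} if, for every $\eb>0$,
\begin{equation}\label{2.wr}
g=b+c+r,\qquad b\in C^\infty_b(\R,V),\quad c\ \text{of finite rank},\quad \|r\|_{L^p_b}\le\eb .
\end{equation}
It is {\it weakly normal} if, for every $\eb>0$, there are $\delta\in(0,1]$ and $g_\eb\in L^p_b(\R,V)$ of finite rank such that
\begin{equation}\label{2.wn}
\sup_{t\in\R}\|g-g_\eb\|_{L^p(t-\delta,t;V)}\le\eb .
\end{equation}
It is {\it normal} if one can always take $g_\eb=0$.
\end{definition}

Space regular and time regular forces are weakly regular. They are also weakly normal: take $\delta=1$ in the first case, and $g_\eb=0$ with small $\delta$ in the second.

\begin{remark}\label{Rem.smooth}
A function of finite rank in $L^p_b(\R,V)$ is a finite sum $\sum_jc_j(t)e_j$ with $c_j\in L^p_b(\R)$. A small change of the $e_j$ in $V$ changes it little in $L^p_b$. So, for $V=H^{-1}(\Omega)$, we may and do take $e_j\in C_0^\infty(\Omega)$ in all finite rank approximations. In particular, $g_\eb\in L^p_b(\R,L^2(\Omega))$.
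\end{remark}

\section{Choosing the frequency cut-off}\label{s3}

From now on, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2$. The latter symbol is also used for the corresponding dualities.

Consider either the Dirichlet Laplacian $-\Dx$ or the Stokes operator in a bounded smooth domain. Let $e_k$ be an orthonormal basis of its eigenfunctions, with eigenvalues $\mu_k^2$, where $0<\mu_k\to\infty$. For $u$ in the form domain, $\|\Nx u\|^2=\sum_k\mu_k^2(u,e_k)^2$. Let $P_\lambda$ be the orthoprojector onto the span of the $e_k$ with $\mu_k\le\lambda$, and let $Q_\lambda:=1-P_\lambda$. These projectors are orthogonal for both norms $\|u\|$ and $\|\Nx u\|$, and
\begin{equation}\label{3.bern}
\|\Nx P_\lambda u\|\le\lambda\|u\|,\qquad \lambda\|Q_\lambda u\|\le\|\Nx u\|.
\end{equation}
The second inequality can be improved at a suitable scale.

\begin{lemma}\label{Lem.cut}
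Let $M,\Lambda,\eta>0$, let $I$ be a time interval, and let $u$ take values in the form domain, with $\int_I\|\Nx u(s)\|^2\,ds\le M$. Then there is $\lambda\in[\Lambda,\Lambda e^{M/\eta}]$ such that
\[
\lambda^2\int_I\|Q_\lambda u(s)\|^2\,ds\le\eta .
\]
\end{lemma}

\begin{proof}
For each $s$,
\[
\int_0^\infty\lambda^2\|Q_\lambda u\|^2\,\frac{d\lambda}\lambda=\sum_k(u,e_k)^2\int_0^{\mu_k}\lambda\,d\lambda=\frac12\|\Nx u\|^2 .
\]
If no such $\lambda$ existed, integration over $I$ would give the contradiction
\[
\frac M2\ge\eta\int_\Lambda^{\Lambda e^{M/\eta}}\frac{d\lambda}\lambda=M.\qedhere
\]
\end{proof}

\section{Uniform attractors: background and a criterion}\label{s4}

Let $W$ and $V$ be separable Hilbert spaces and $g\in L^2_b(\R,V)$. The {\it hull} $\Hull(g)$ is the closure of the shifts of $g$ in the weak topology of $L^2_{loc}(\R,V)$. It is compact and metrizable in this topology. Suppose that \eqref{1.eq} is globally well posed for every force $h\in\Hull(g)$, with solution operators $U_h(t,\tau):W\to W$. Then $U_{T(s)h}(t,\tau)=U_h(t+s,\tau+s)$, and
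\[
\mathbb S(t)(\xi,h):=(U_h(t,0)\xi,\,T(t)h)
\]
is a semigroup on $\Phi:=W\times\Hull(g)$. We write $\Phi_w$ or $\Phi_s$ when $W$ carries its weak or its norm topology. The topology of $\Hull(g)$ is the same in both cases.

\begin{definition}
A set $\mathbb A\subset\Phi$ is a {\it weak} (respectively {\it strong}) global attractor if it is compact in $\Phi_w$ (respectively $\Phi_s$), satisfies $\mathbb S(t)\mathbb A=\mathbb A$, and each of its neighbourhoods in that topology contains $\mathbb S(t)(B\times\Hull(g))$ for all large $t$, whenever $B\subset W$ is bounded. Its projection $\mathcal A$ to $W$ is the weak (respectively strong) {\it uniform attractor}.
\end{definition}

We make the two standing assumptions of the theory.
\begin{itemize}
\item {\it Uniform dissipativity}: $\|U_h(t,\tau)\xi\|_W\le Q(\|\xi\|_W)e^{-\sigma(t-\tau)}+C_*$, with a monotone function $Q$ and constants $\sigma,C_*>0$ independent of $h$, $t$, $\tau$ and $\xi$.
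\item {\it Weak continuity}: if $\xi_n\rightharpoonup\xi$ in $W$ and $h_n\to h$ in $\Hull(g)$, then $U_{h_n}(t,\tau)\xi_n\rightharpoonup U_h(t,\tau)\xi$ in $W$.
\end{itemize}
Under these assumptions the weak attractor exists \cite{CV}. For the three equations below they are known to hold for every translation bounded $g$, see \cite{CV,MZ}, and they are the starting point of \cite[Section 5]{Z}.

The following criterion is a form of a standard argument, compare \cite{LWZ,SCD}. Its hypothesis involves the force $g$ only.

\begin{proposition}\label{Prop.crit}
Suppose that, for every bounded $B\subset W$ and every $\eb>0$, there are $T>0$ and a compact set $K\subset W$ such that
\begin{equation}\label{4.crit}
\dist_W(U_g(t,\tau)\xi,K)\le\eb\qquad\text{whenever }\ \xi\in B,\ \ t-\tau\ge T .
\end{equation}
Then the weak uniform attractor is strong.
\end{proposition}

\begin{proof}
The closed $\eb$-neighbourhood $K_\eb$ of $K$ is the sum of $K$ and a closed ball, so it is weakly compact. Every $h\in\Hull(g)$ is a limit of shifts $T(s_n)g$, and then $U_g(t+s_n,s_n)\xi\rightharpoonup U_h(t,0)\xi$. Hence
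\begin{equation}\label{4.hull}
U_h(t,0)B\subset K_\eb\qquad\text{for all }h\in\Hull(g),\ t\ge T .
\end{equation}
Taking $B=\mathcal A$ and using invariance, we see that the closed set $\mathcal A$ is totally bounded. So $\mathbb A$, being a closed subset of $\mathcal A\times\Hull(g)$, is compact in $\Phi_s$.

By \eqref{4.hull}, every sequence $\mathbb S(t_n)(\xi_n,h_n)$ with $\xi_n$ bounded and $t_n\to\infty$ has a subsequence converging in $\Phi_s$. The limit belongs to $\mathbb A$ by weak attraction. Such a sequence therefore cannot stay outside a $\Phi_s$-neighbourhood of $\mathbb A$, which is the strong attraction property.
\end{proof}

\section{Applications: compactness via small-scale estimates}\label{s5}

In each proof we fix a bounded set $B$ and $\eb\in(0,1)$, and consider a solution $u$ with force $g$ which starts in $B$ at an arbitrary time $\tau$. The constants $C$ depend only on the equation, on $g$ and on $B$. It suffices to obtain \eqref{4.crit} with $C\sqrt\eb$ in place of $\eb$.

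\subsection{Navier--Stokes equations}
In a bounded smooth domain $\Omega\subset\R^2$, consider
\begin{equation}\label{5.ns}
\Dt u+(u,\Nx)u+\Nx\pi=\nu\Dx u+g(t),\qquad \divv u=0,\qquad u\big|_{\partial\Omega}=0,
\end{equation}
where $\nu>0$ and $g\in L^2_b(\R,H^{-1}(\Omega))$. The phase space $H$ is the $L^2$-closure of the divergence free fields in $C_0^\infty(\Omega)$. Solutions are continuous in $H$, may be used as test functions, and satisfy
\begin{equation}\label{5.par}
\|u(t)\|^2+\int_t^{t+1}\|u(s)\|_{H^1}^2\,ds\le C,\qquad t\ge\tau,
\end{equation}
see \cite{CV,Tem}.

\begin{theorem}\label{Th.ns}
If $g$ is weakly normal, in particular if it is normal, space regular or time regular, then the weak uniform attractor of \eqref{5.ns} in $H$ is strong.
\end{theorem}

\begin{proof}
Take $\delta$ and $g_\eb$ from \eqref{2.wn}. Write $v=P_\lambda u$ and $w=Q_\lambda u$, using the Stokes projectors. Testing \eqref{5.ns} with $w$ and using $((u,\Nx)w,w)=0$, we get
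\[
\frac12\frac d{dt}\|w\|^2\le(g,w)-((u,\Nx)v,w).
\]
By \eqref{3.bern},
\[
|(g,w)|\le C\big(\|g-g_\eb\|_{H^{-1}}+\lambda^{-1}\|g_\eb\|\big)\|\Nx u\|,
\qquad \|\Nx v\|^2\le\lambda\|u\|\,\|\Nx u\|.
\]
Together with Ladyzhenskaya's inequality $\|\phi\|_{L^4}^2\le C\|\phi\|\,\|\Nx\phi\|$ and $\|u\|\le C$, the last bound gives
\[
|((u,\Nx)v,w)|\le\|u\|_{L^4}\|\Nx v\|\,\|w\|_{L^4}\le C\|\Nx u\|^{3/2}(\lambda\|w\|)^{1/2}.
\]
Let $t\ge\tau+1$. Integrate over $(s,t)$ and average over $s\in(t-\delta,t)$. By \eqref{3.bern}, \eqref{5.par} and H\"older's inequality,
\[
\|w(t)\|^2\le C\bigg(\eb+\frac1{\delta\lambda^2}+\frac{\|g_\eb\|_{L^2_b(\R,L^2)}}\lambda+\Big(\lambda^2\int_{t-1}^t\|w\|^2\,ds\Big)^{1/4}\bigg).
\]
Fix $\Lambda$ such that the two middle terms are at most $\eb$ for $\lambda\ge\Lambda$. Lemma \ref{Lem.cut} with $\eta=\eb^4$ gives $\lambda\in[\Lambda,\Lambda']$ for which the last term is at most $\eb$, where $\Lambda'$ is independent of $u$, $\tau$ and $t$. Hence
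\[
\|Q_{\Lambda'}u(t)\|^2\le\|Q_\lambda u(t)\|^2\le C\eb .
\]
Since $P_{\Lambda'}u(t)$ lies in a fixed ball of a finite-dimensional space, Proposition \ref{Prop.crit} applies.
\end{proof}

\subsection{Damped wave equation}
In a bounded smooth domain $\Omega\subset\R^3$, consider
\begin{equation}\label{5.wave}
\Dt^2u+\gamma\Dt u-\Dx u+f(u)=g(t),\qquad u\big|_{\partial\Omega}=0,
\end{equation}
where $\gamma>0$, $g\in L^2_b(\R,L^2(\Omega))$, and
\[
f(u)u\ge-C,\qquad |f''(u)|\le C(1+|u|).
\]
The phase space is $E=H^1_0(\Omega)\times L^2(\Omega)$. We write $\xi_u=(u,\Dt u)$ and $\|\xi_u\|_E^2=\|\Nx u\|^2+\|\Dt u\|^2$. Solutions are continuous in $E$ and satisfy $\|\xi_u(t)\|_E\le C$ for $t\ge\tau$, see \cite{CV}.

\begin{theorem}\label{Th.wave}
If $g$ is weakly regular, in particular if it is time regular or space regular, then the weak uniform attractor of \eqref{5.wave} in $E$ is strong.
\end{theorem}

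\begin{proof}
Write $v=P_\lambda u$ and $w=Q_\lambda u$, with $\lambda\ge1$, and let $F'=f$. The functions $u$ and $v$ are bounded in $H^1_0\subset L^6$, and $\|w\|\le C/\lambda$. Hence $\|f(u)\|\le C$ and $\|F(u)-F(v)\|_{L^1}\le C\|w\|$, so that
\[
Y:=\|\xi_w\|_E^2+\gamma(w,\Dt w)+\frac{\gamma^2}2\|w\|^2+2\int_\Omega\big(F(u)-F(v)\big)\,dx
\]
differs from $\|\xi_w\|_E^2$ by at most $C/\lambda$.

The function $w$ solves the linear damped wave equation with right-hand side $Q_\lambda(g-f(u))\in L^2_{loc}(L^2)$. We may therefore multiply this equation by $2\Dt w+\gamma w$. Since
\[
(f(u),\Dt w)=\frac d{dt}\int_\Omega\big(F(u)-F(v)\big)\,dx-(f(u)-f(v),\Dt v),
\]
the result is
\[
\frac{dY}{dt}+\gamma\|\xi_w\|_E^2=2(g,\Dt w)+\gamma(g-f(u),w)+2(f(u)-f(v),\Dt v).
\]
The last term is the flux. By H\"older's inequality and \eqref{3.bern},
\[
|(f(u)-f(v),\Dt v)|\le C\|1+u^2+v^2\|_{L^3}\|w\|\,\|\Dt v\|_{L^6}\le C\lambda\|w\|.
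\]
Thus
\[
\frac{dY}{dt}+\gamma Y\le2(g,\Dt w)+C\lambda\|w\|+C\lambda^{-1}(1+\|g\|).
\]
Fix $T$ with $e^{-\gamma T}\le\eb$ and let $t\ge\tau+T$. Integration over $(t-T,t)$ with the weight $e^{\gamma(s-t)}$ gives
\begin{multline}\label{5.high}
\|\xi_w(t)\|_E^2\le C\eb+\frac C\lambda+C\Big(\lambda^2\int_{t-T}^t\|w\|^2\,ds\Big)^{1/2}\\
+2\int_{t-T}^te^{\gamma(s-t)}(g,\Dt w)\,ds .
\end{multline}
Because of the weight, $C$ does not depend on $T$.

Insert $g=b+c+r$ from \eqref{2.wr} into the last integral. The part $r$ contributes at most $C\eb$. The part $c$ contributes at most $C\|Q_\lambda c\|_{L^2_b}$, which tends to zero as $\lambda\to\infty$ because $c$ has finite rank. The part $b$ contributes
\[
e^{\gamma(s-t)}(b,w)\Big|_{s=t-T}^{s=t}-\int_{t-T}^te^{\gamma(s-t)}(\Dt b+\gamma b,w)\,ds\le\frac C\lambda\|b\|_{C^1_b(\R,L^2)} .
\]
So there is $\Lambda\ge1/\eb$, independent of $u$, $\tau$ and $t$, such that this integral is at most $C\eb$ for all $\lambda\ge\Lambda$.

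Lemma \ref{Lem.cut} with $M=CT$ and $\eta=\eb^2$ now gives $\lambda\in[\Lambda,\Lambda']$ for which the right-hand side of \eqref{5.high} is at most $C\eb$. Here $\Lambda'$ is again independent of $u$, $\tau$ and $t$. Hence $\|Q_{\Lambda'}\xi_u(t)\|_E^2\le C\eb$ for all $t\ge\tau+T$. Since $P_{\Lambda'}\xi_u(t)$ lies in a fixed ball of a finite-dimensional space, Proposition \ref{Prop.crit} applies.
\end{proof}

\subsection{Reaction-diffusion system in the whole space}
For $u=(u^1,\dots,u^k)$ and $x\in\R^N$, consider
\begin{equation}\label{5.rd}
\Dt u=a\Dx u-\alpha u-f(u)+g(t),
\end{equation}
where $a$ is a constant matrix with $a+a^*>0$, $\alpha>0$, and $g\in L^2_b(\R,H^{-1}(\R^N))$. The nonlinearity $f\in C^1(\R^k,\R^k)$ satisfies
\[
f(u)\cdot u\ge\beta|u|^p,\qquad f'(u)\ge-L,\qquad |f(u)|\le C(1+|u|^{p-1})
\]
with $\beta,L>0$ and $p>1$. The phase space is $L^2(\R^N)$. Solutions are continuous in $L^2$, belong to $L^2_{loc}(H^1)\cap L^p_{loc}(L^p)$ and satisfy \eqref{5.par}, see \cite{MZ}. Since $f(0)=0$, we have $|f(u)|\le C(|u|+|u|^{p-1})$. Hence $\Dt u$ lies in the dual of that space on bounded time intervals, which justifies the multiplications below.

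We use the tail condition
\begin{equation}\label{5.tail}
\kappa(R):=\|g\|_{L^2_b(\R,H^{-1}(|x|>R))}\to0\qquad\text{as }R\to\infty .
\end{equation}
Every space regular force satisfies it, because the approximations in Remark \ref{Rem.smooth} vanish outside a ball.

\begin{theorem}\label{Th.rd}
If $g$ is weakly normal and satisfies \eqref{5.tail}, in particular if it is space regular, then the weak uniform attractor of \eqref{5.rd} in $L^2(\R^N)$ is strong.
\end{theorem}

\begin{proof}
For $R\ge1$, take a smooth function $\theta$ with $0\le\theta\le1$ and $|\Nx\theta|\le C/R$, equal to $0$ for $|x|\le R$ and to $1$ for $|x|\ge2R$. Multiply \eqref{5.rd} by $\theta u$ and drop the non-negative terms $(\theta a\Nx u,\Nx u)$ and $(f(u),\theta u)$. This gives
\[
\frac12\frac d{dt}(\theta u,u)+\alpha(\theta u,u)\le\frac CR\|u\|_{H^1}^2+C\|g\|_{H^{-1}(|x|>R)}\|u\|_{H^1}.
\]
By Gronwall's inequality and \eqref{5.par},
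\[
\|\theta u(t)\|^2\le(\theta u(t),u(t))\le C\big(e^{-2\alpha(t-\tau)}+R^{-1}+\kappa(R)\big).
\]
Fix $R$ and $T\ge1$ such that this is at most $C\eb$ for $t\ge\tau+T$.

Next, take $\delta$ and $g_\eb$ from \eqref{2.wn} and set $z(t,x):=u(t,x+y)-u(t,x)$. Then $\|z\|\le|y|\,\|\Nx u\|$ and $\|z\|_{H^1}\le2\|u\|_{H^1}$. Subtract \eqref{5.rd} from its translate and multiply by $z$. Since $f'\ge-L$,
\begin{align*}
\frac12\frac d{dt}\|z\|^2&\le L\|z\|^2+(g(\cdot+y)-g,z)\\
&\le L|y|^2\|\Nx u\|^2+4\|g-g_\eb\|_{H^{-1}}\|u\|_{H^1}+2|y|\,\|g_\eb\|\,\|\Nx u\|.
\end{align*}
Integrating over $(s,t)$ and averaging over $s\in(t-\delta,t)$, we obtain
\[
\|z(t)\|^2\le C\big(\eb+\delta^{-1}|y|^2+|y|\,\|g_\eb\|_{L^2_b(\R,L^2)}\big).
\]
This is at most $C\eb$ for $|y|\le\rho$, where $\rho>0$ is independent of $u$, $\tau$ and $t$.

Let $J$ be a standard mollifier supported in $\{|y|\le\rho\}$. For $t\ge\tau+T$, the two estimates give
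\[
\|u(t)-(1-\theta)(J*u(t))\|\le\|\theta u(t)\|+\|u(t)-J*u(t)\|\le C\sqrt\eb .
\]
The functions $(1-\theta)(J*u(t))$ are supported in $\{|x|\le2R\}$ and are bounded in $H^1$. By Rellich's theorem they lie in a fixed compact subset of $L^2(\R^N)$, and Proposition \ref{Prop.crit} applies.
\end{proof}

\end{document}
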